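# Counting the Undamped Spin Modes of a Superconducting Double Layer

Claude

*Autonomous unpublished manuscript*

## Abstract

In a superconducting double layer the antiferromagnetic spin polarization mixes with inter-layer triplet pairing. We determine when this produces undamped collective modes, and how many, keeping all particle-particle and particle-hole ladders. There are never more than three, and each number from zero to three occurs. For constant inter-layer hopping the number follows from an explicit $2\times2$ matrix of equilibrium quantities, for general band structure, any coupling strength, and mixed intra- and inter-layer pairing. At weak coupling we also obtain the criterion for momentum-dependent hopping and finite wave vector. Even for arbitrarily weak interactions the mode can vanish above a critical hopping of the order of the gap, and it then returns at finite wave vector.

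## 1. INTRODUCTION AND MODEL

A superconductor can support sharp excitations below its pair-breaking threshold if it has a second pairing channel [1] or a second condensate [2]. Helm, Forsthofer and Keller [3] found such an excitation in the spin response of a double layer, where the Coulomb force does not interfere. They obtained its frequency, $\omega_S^2=(2t)^2+\omega_0^2$, for pure intra- or inter-layer pairing, weak coupling, and hopping $t$ and frequency much smaller than the gap. Outside this range they found one or two modes numerically. A related mixing of spin and triplet pairs was proposed by Demler and Zhang [4].

Most other work concerns the charge channel [5,6]. Forsthofer, Kind and Keller [6] treated it in the same model, using Ward identities to remove the cut-off. Lee and Chung [7] and Hackner and Brydon [8] included spin-orbit coupling, and the latter showed numerically how the mode is pushed into the continuum. Prasad [9] studied the pinning of the relative-phase mode at $2t$ in Gaussian theory, and its detuning. To our knowledge, no general criterion for the existence or number of these modes has been given.

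Here we derive such a criterion for the spin modes. We use the conserving ladder approximation of [3,6], that is, linearized time-dependent Hartree-Fock-Bogoliubov theory. Every statement about the response refers to this theory. Section 2 makes no further approximation.

The Hamiltonian of [3], with its interaction written on lattice sites $x$, is

$$
\begin{aligned}
H={}&\sum_{k\sigma}\Big[\epsilon_k\sum_i c^\dagger_{ik\sigma}c_{ik\sigma}+t_k(c^\dagger_{1k\sigma}c_{2k\sigma}+{\rm h.c.})\Big]
+\sum_x\Big[V_\parallel\sum_i n_{i\uparrow}n_{i\downarrow}+V_\perp n_1n_2\\
&+J(c^\dagger_{1\uparrow}c^\dagger_{1\downarrow}c_{2\downarrow}c_{2\uparrow}+{\rm h.c.})+J\sum_{\sigma\sigma'}c^\dagger_{1\sigma}c^\dagger_{2\sigma'}c_{1\sigma'}c_{2\sigma}\Big].
\end{aligned}\tag{1}
$$

The functions $\epsilon_k,t_k$ are bounded and even. From now on they include the constant Hartree-Fock shifts. We write $\langle\cdots\rangle$ for $N^{-1}\sum_k$ in the thermodynamic limit, and set

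$$
g_1=V_\parallel+J,\quad g_2=V_\perp+J,\quad \gamma_1=V_\perp-J,\quad\gamma_2=V_\parallel-J,\quad \kappa_j=\frac1{g_j}-\frac1{\gamma_1}.\tag{2}
$$

We assume $g_j,\gamma_j\ne0$ and $V_\parallel\ne V_\perp$. The temperature is zero unless stated otherwise.

**Equilibrium.** The even and odd bands have Nambu spinors $\psi_{\pm,k}$ and Hamiltonians $\xi_\pm\tau_3+\Delta_\pm\tau_1$, where $\xi_\pm=\epsilon_k\pm t_k-\mu$. Put $(\xi_\pm,\Delta_\pm)=E_\pm(\cos\theta_\pm,\sin\theta_\pm)$ and $\theta_\pm=\alpha\pm\beta$, and define

$$
\begin{gathered}
s_1=\sin\alpha,\quad s_2=\sin\beta,\quad c_1=\cos\beta,\quad c_2=\cos\alpha,\\
d_1=\Delta_++\Delta_-,\quad d_2=\Delta_+-\Delta_-,\quad W=E_++E_-,\quad p=\xi_+-\xi_- .
\end{gathered}
$$

Thus $d_1/2$ is the intra-layer and $d_2/2$ the inter-layer order parameter. The difference of the band occupations per site and spin is $n=n_--n_+=-\langle s_1s_2\rangle$.

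The gap equations are $\langle s_jc_j\rangle=-d_j/g_j$. With $L,L'=\frac14\langle E_+^{-1}\pm E_-^{-1}\rangle$ they read

$$
(L+1/g_1)d_1+L'd_2=0,\qquad L'd_1+(L+1/g_2)d_2=0.\tag{3}
$$

Since $g_1\neq g_2$, the matrix in (3) is real and nonzero, so there is no loss in taking real gaps. Also $|d_1|\ne|d_2|$ in any superconducting solution. We call the dominant index $a$ and the other one $b$, so that $|d_a|>|d_b|$. Eliminating $L'$ gives

$$
L=\frac{d_b^2/g_b-d_a^2/g_a}{d_a^2-d_b^2}.\tag{4}
$$

**Response.** Four local bilinears have spin one, $S_z=0$, and are odd under exchange of the layers. They are the inter-layer spin current $M$, the antiferromagnetic polarization $S$, and the two real components $A,\Phi$ of the triplet pair field. At wave vector $q$ they are

$$
\sum_k\big(\psi^\dagger_{+,k+q/2}\Gamma\psi_{-,k-q/2}+\psi^\dagger_{-,k+q/2}\Gamma^\dagger\psi_{+,k-q/2}\big),\qquad \Gamma=-i\tau_3,\ 1,\ i\tau_2,\ i\tau_1 .
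$$

Up to signs, these are the operators $M,S,A_T,\Phi_T$ of [3]. The first term creates a pair of quasiparticles of energy $W$ with amplitudes $is_1,s_2,c_1,ic_2$, where $\xi_\pm$ is evaluated at $k\pm q/2$. The second term gives the opposite amplitudes at $-k$.

By Wick's theorem, densities $M,S,A,\Phi$ cost the interaction energy per site

$$
\tfrac18\big[\gamma_1(A^2+\Phi^2-M^2)-\gamma_2S^2\big].
$$

Here $V_\parallel$ contributes $-S^2/8$ and $V_\perp$ contributes $(A^2+\Phi^2-M^2)/8$. The two $J$ terms contribute $M^2/8$ and $(S^2-A^2-\Phi^2)/8$.

Now let $O=(M,S,A,\Phi)^T$ denote one quarter of the induced densities, and $h$ the total conjugate fields. We absorb a factor $i$ in $M,\Phi$ and their fields. The Kubo formula and self-consistency then take the real form

$$
\begin{gathered}
WX-\omega Y=s_2h_S+c_1h_A,\qquad WY-\omega X=s_1h_M+c_2h_\Phi,\\
O=\big(\langle s_1Y\rangle,\langle s_2X\rangle,\langle c_1X\rangle,\langle c_2Y\rangle\big)^T,\\
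h=h^{\rm ext}-uO,\qquad u={\rm diag}(-\gamma_1,-\gamma_2,\gamma_1,\gamma_1).
\end{gathered}\tag{5}
$$

Solving the first line for the amplitudes $X_k,Y_k$ gives $O=\Pi(\omega)h$. The matrix $\Pi$ is real and symmetric below the particle-hole threshold $W_0=\min_kW$ of this channel. The full response is $O=\chi h^{\rm ext}$, with

$$
\chi=u^{-1}-u^{-1}D^{-1}u^{-1},\qquad D(\omega)=u^{-1}+\Pi(\omega).\tag{6}
$$

In the notation of [3], $\ll S,S\gg\,=-4\chi_{SS}$.

The state is *stable* in this channel if the second variation of its energy,

$$
Q=\langle W(X^2+Y^2)\rangle+O^TuO,
$$

is positive definite. An *undamped mode* is a pole of $\chi$ in $0<\omega<W_0$. We write $\mathcal N$ for the number of these modes, each counted with multiplicity $\dim\ker D$.

## 2. ANALYTICAL RESULTS AND NUMBER OF MODES

Let $\nu(\cdot)$ be the number of positive eigenvalues of a symmetric matrix, and $\Theta$ the step function.

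**Result 1 (any $t_k$, any $q$).** *The state is stable if and only if $D(0)$ is invertible and $\nu(D(0))=\nu(u)$. For a stable state,*

$$
\mathcal N=\lim_{\omega\uparrow W_0}\nu(D(\omega))-\nu(u)\le3.\tag{7}
$$

For the next two results let $q=0$ and $t_k=t$, so that $p=2t$. Put $z=\omega^2-p^2$, and let $d,g,\gamma,\kappa$ be the diagonal matrices with entries $d_j,g_j,\gamma_j,\kappa_j$. Define

$$
B=\Big\langle\frac{W}{4E_+E_-(W^2-\omega^2)}\Big\rangle,\qquad C=\Big\langle\frac{c_1c_2}{W^2-\omega^2}\Big\rangle,\qquad
\Omega=\begin{pmatrix}\omega&p\\p&\omega\end{pmatrix},
$$

$$
R=\begin{pmatrix}L+1/g_1+(z-d_2^2)B&\omega C\\ \omega C&L+1/g_2+(z-d_1^2)B\end{pmatrix}.\tag{8}
$$

**Result 2 (closed form).** *For any band, pairing and frequency, the $(M,S)$ block of $\chi$ is $(1-K\gamma)^{-1}K$, where*

$$
K=n\,\Omega^{-1}\sigma_x+\Omega^{-1}d\,\kappa(\kappa-R)^{-1}R\,d\,\Omega^{-1}.\tag{9}
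$$

Here $\sigma_x$ is the Pauli matrix, and the value at $z=0$ is understood as a limit. The two integrals $B$ and $C$ therefore fix the whole spin response, including the weights of its poles. Neither is needed to count the modes.

**Result 3 (number of modes).** *Suppose the band has a density of states that is bounded below by a positive constant near $\epsilon_*=\mu+t\,d_b/d_a$. Then $W_0^2=p^2+d_a^2$. With $L$ from (4), define*

$$
G=\begin{pmatrix}\eta p-d_a^2w_a&\eta W_0\\ \eta W_0&\eta p-d_a^2w_b\end{pmatrix},\qquad
\eta=n-p\Big(\frac1{\gamma_1}+\frac1{\gamma_2}\Big),\tag{10}
$$

$$
w_a=\frac1{\gamma_a}+\kappa_a,\qquad w_b=\frac1{\gamma_b}+\kappa_b\,\frac{d_b^2}{d_a^2}\,\frac{L+1/g_b}{L+1/\gamma_1}.
$$

*For a stable state, away from the boundaries $\det G=0$ and $1+\gamma_1L=0$,*

$$
\boxed{\ \mathcal N=\nu(G)+\Theta(-1-\gamma_1L)-\Theta(-\gamma_2).\ }\tag{11}
$$

The band structure enters (11) only through the two gaps and the occupation difference $n$.

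**Proof of Result 1.** The argument is of Birman-Schwinger type; see [10] for its use in BCS theory. Consider the form

$$
\langle W(X^2+Y^2)\rangle+2h^TO-h^Tu^{-1}h
$$

in independent variables $X,Y,h$. Completing the square in $h$ gives the direct sum of $Q$ and $-u^{-1}$. Completing it in $X,Y$ gives the direct sum of a positive form and $-D(0)$. Comparing negative and null directions proves the stability criterion.

Now let the state be stable, and let $D(\omega)h=0$ with $h\ne0$ and $0<\omega<W_0$. The corresponding $X,Y$ solve (5) with $h^{\rm ext}=0$. They do not both vanish, because $h=-uO$. Multiplying the two equations of motion by $X$ and $Y$ and averaging gives $Q=2\omega\langle XY\rangle$. Differentiating them with respect to $\omega$ at fixed $h$ gives

$$
h^TD'(\omega)h=2\langle XY\rangle=Q/\omega>0.
$$

This is the familiar positive norm of a stable mode [11]. It shows that every eigenvalue of $D$ that reaches zero crosses upward with nonzero slope. Each mode therefore raises $\nu(D)$ by one, which proves the equality in (7). The bound follows because $u$ contains both $\gamma_1$ and $-\gamma_1$, so $\nu(u)\ge1$. ∎

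**Proof of Result 2.** The addition formulas for $\theta_\pm=\alpha\pm\beta$ give, at each $k$,

$$
Ws_1+ps_2=d_1c_1,\qquad Ws_2+ps_1=d_2c_2,\tag{12}
$$

$$
4E_+E_-c_1^2=W^2-p^2-d_2^2,\qquad 4E_+E_-c_2^2=W^2-p^2-d_1^2.\tag{13}
$$

Label the spin block $(M,S)$ by $s$ and the pair block $(A,\Phi)$ by $P$. Since $L=\langle W/4E_+E_-\rangle$, equation (13) gives $\Pi_{PP}=R-g^{-1}$.

Multiply the two equations of motion in (5) by $s_1$ and $s_2$ respectively, and average. With (12) and the gap equations we obtain the Ward identities

$$
\Omega\,O_s=n\sigma_xh_s+d\,(O_P+g^{-1}h_P).\tag{14}
$$

They hold for every $h$. Hence $\Pi_{sP}=\Omega^{-1}dR$ and, by the symmetry of $\Pi$, $\Pi_{ss}=n\Omega^{-1}\sigma_x+\Omega^{-1}dRd\,\Omega^{-1}$. Equivalently,

$$
h^T\Pi h=n\,h_s^T\Omega^{-1}\sigma_xh_s-h_P^Tg^{-1}h_P+\varphi^TR\varphi,\qquad \varphi=h_P+d\,\Omega^{-1}h_s.\tag{15}
$$

Without an external pair field, $O_P=-h_P/\gamma_1$. This gives $(\kappa-R)h_P=Rd\,\Omega^{-1}h_s$, and (14) becomes $O_s=Kh_s$. Inserting $h_s=h_s^{\rm ext}+\gamma O_s$ finishes the proof. ∎

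Result 2 also holds at temperature $T>0$. Each average is then summed over both signs of $E_-$, with $\theta_-\to\theta_-+\pi$ for the negative sign and with weight $\frac12[\tanh(E_+/2T)+\tanh(E_-/2T)]$. The added terms describe scattering of thermal quasiparticles. They satisfy (12) and (13) as well, so the proof is unchanged.

**Proof of Result 3.** By (13), $W^2=p^2+d_a^2+4E_+E_-c_b^2$. The last term vanishes exactly when $\xi_+/|\Delta_+|=-\xi_-/|\Delta_-|$, that is, at $\epsilon_k=\epsilon_*$. This gives $W_0$, and also $W^2-W_0^2\le{\rm const}\,(\epsilon_k-\epsilon_*)^2$.

We first show that, as $\omega\uparrow W_0$,

$$
R_{aa}\to+\infty,\qquad R_{bb}\to L+1/g_b,\qquad R_{ab}^2/R_{aa}\to0.\tag{16}
$$

The first limit holds because the assumption on the density of states makes $B$ diverge, while $z-d_b^2\to d_a^2-d_b^2>0$. The second follows by dominated convergence from

$$
(d_a^2-z)B=\Big\langle\frac{W}{4E_+E_-}\,\frac{W_0^2-\omega^2}{W^2-\omega^2}\Big\rangle\to0 .
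$$

For the third, the bound $|c_b|\le{\rm const}\,(W^2-\omega^2)^{1/2}$ gives $|C|\le{\rm const}\,\langle(W^2-\omega^2)^{-1/2}\rangle$. The region $|\epsilon_k-\epsilon_*|>\delta$ contributes a bounded amount. By the Cauchy-Schwarz inequality the rest contributes at most ${\rm const}\,(m_\delta B)^{1/2}$, where $m_\delta$ is its measure. Since $m_\delta\to0$ as $\delta\to0$, we get $C^2/B\to0$.

Near the threshold $z>0$, so the substitution $h_s=\Omega\vartheta$, $h_P=\varphi-d\vartheta$ is invertible and preserves $\nu(D)$. Using (15) and

$$
\Omega\gamma^{-1}\Omega=z\gamma^{-1}+p(\gamma_1^{-1}+\gamma_2^{-1})\sigma_x\Omega ,
$$

we find

$$
h^TDh=\vartheta^T(\eta\sigma_x\Omega-z\gamma^{-1})\vartheta-(\varphi-d\vartheta)^T\kappa(\varphi-d\vartheta)+\varphi^TR\varphi.\tag{17}
$$

Complete the square in $\varphi_a$. By (16) this gives one positive direction. The remaining form converges to (17) with $\varphi_a=0$, $\omega=W_0$ and $R_{bb}=L+1/g_b$.

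In this limit the coefficient of $\varphi_b^2$ is $L+1/\gamma_1\ne0$. Completing that square leaves the term

$$
-\kappa_b\,\frac{L+1/g_b}{L+1/\gamma_1}\,d_b^2\vartheta_b^2 ,
$$

and the remaining form is exactly $\vartheta^TG\vartheta$. It is nondegenerate, so

$$
\lim_{\omega\uparrow W_0}\nu(D)=1+\Theta(L+1/\gamma_1)+\nu(G).
$$

Subtracting $\nu(u)=1+\Theta(\gamma_1)+\Theta(-\gamma_2)$ and using $L>0$ gives (11). ∎

Two cases of (11) deserve mention.

**(i) Attractive couplings.** Let $\gamma_1,\gamma_2<0$ and $1+\gamma_1L>0$. The state is stable, because the $M$ and $S$ terms of $Q$ are nonnegative and $\langle c_j^2/W\rangle\le\langle1/W\rangle\le L$. Equation (11) gives $\mathcal N=\nu(G)-1\geq 0$. There is therefore exactly one mode if $\det G>0$, that is, if

$$
d_a^2w_aw_b>\eta^2+\eta p\,(w_a+w_b).\tag{18}
$$

There is no mode if the inequality is reversed.

**(ii) No hopping.** Let $t=0$, and consider a stable state with pure pairing in the most attractive channel, $g_a<\min(0,g_b,\gamma_1)$. Then $\eta=0$, $1+\gamma_1L>0$ and $w_b=1/\gamma_b$.

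- For $a=1$ we have $w_a=1/g_1<0$.
- For $a=2$ we have $\gamma_2>\gamma_1$. Then $w_a<0$ if $\gamma_1\gamma_2>0$, and $w_a>0$ otherwise.

In every case (11) gives $\mathcal N=1$. The mode thus survives a repulsive triplet interaction, for which the low-frequency formula of [3] would give $\omega_0^2<0$. Binding for either sign of the interaction is familiar from one-band excitons [1].

## 3. WIDE BANDS AND FINITE MOMENTUM

We now take a constant density of states $N_0$ and send the symmetric cut-off to infinity in all convergent integrals. We consider pure pairing, $d_a=2\Delta$ and $d_b=0$, so that $L=-1/g_a$. Energies are measured in units of $2\Delta$ and couplings in units of $1/N_0$. We abbreviate $\kappa=\kappa_a$ and $\zeta=\gamma_1\gamma_2-\gamma_1-\gamma_2$.

**Mode frequencies.** For constant $p$ we have $n=p$. Also $C=0$, because $c_1c_2=(\cos\theta_++\cos\theta_-)/2$ is odd in $\epsilon_k-\mu$. The substitution $\xi_\pm=\Delta\sinh x_\pm$, $x=(x_++x_-)/2$ gives $W^2-p^2=\cosh^2x$ and

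$$
B=f(z)=\int_0^\infty\frac{dx}{\cosh^2x-z}=\frac{\arcsin\sqrt z}{\sqrt{z(1-z)}}.
$$

Put $m=\kappa f/(\kappa-zf)$ and $r=(m-1)/z$. Equation (9) becomes $K_{aa}=m+p^2r$, $K_{bb}=p^2r$, $K_{ab}=-p\omega r$. Hence

$$
\ll S,S\gg\;=-4N_0\,\frac{\delta_{a2}\,m+(1-\gamma_1)p^2r}{1-\gamma_am+\zeta p^2r}.\tag{19}
$$

The frequencies $\omega^2=p^2+z$ of the modes in (19) solve

$$
\kappa\Big[1-\gamma_af+\zeta p^2\,\frac{f-1}{z}\Big]=(z-\zeta p^2)f.\tag{20}
$$

The pair component $b$ decouples in this limit. It carries an amplitude mode, invisible in (19), where $(1-z)f=-\kappa$.

Dropping the explicit $\gamma_j$ and taking $|z|,|\kappa|\ll1$ gives $\omega_S^2=p^2+\kappa$. The numerators of the pole in $\chi_{SS}$ are then $p^2$ for $a=1$ and $\omega_S^2$ for $a=2$. These are the formulas of [3]. The Goldstone limit $\omega_S=0$ at $p=\kappa=0$ solves (20) at any coupling.

**The bound of three modes is attained.** In the present limit

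$$
\eta=\frac{\zeta p}{\gamma_1\gamma_2},\qquad \det G=\frac{1+\gamma_a\kappa-\zeta p^2(1+\kappa)}{\gamma_1\gamma_2},\qquad 1+\gamma_1L=-\gamma_1\kappa.\tag{21}
$$

Take inter-layer pairing with $g_2=-\lambda$ and $p=1/\lambda$, where $\lambda>0$ is small. Choose $\kappa$ and $\gamma_2$ from Table 1. This fixes $V_\parallel,V_\perp,J$, and $\gamma_1=-\lambda+O(\lambda^2)$.

**Table 1.** Stable states with each possible number of modes.

| $\kappa$ | $\gamma_2$ | $\nu(G)$ | sign of $1+\gamma_1L$ | $\mathcal N$ |
|---|---|---|---|---|
| $1$ | $-\lambda/2$ | 1 | $+$ | 0 |
| $1$ | $2\lambda$ | 1 | $+$ | 1 |
| $-2$ | $-\lambda/2$ | 2 | $-$ | 2 |
| $-2$ | $2\lambda$ | 2 | $-$ | 3 |

To check stability, set $\omega=0$ in (8) and (15). This gives $\Pi_{SA}=0$, $\Pi_{SS}=1$ and $\Pi_{AA},\Pi_{\Phi\Phi}\le L-p^2f(-p^2)$. Since $p^2f(-p^2)\sim\ln2p$, both pair entries are smaller than $L+\kappa=-1/\gamma_1$ for small $\lambda$. Moreover $\gamma_2<1$, and the $M$ term of $Q$ is nonnegative. Hence $Q>0$.

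In every row $\eta>0$ and $w_b<0$, so $G_{bb}>0$. By (21), $\det G$ has the sign of $-(1+\kappa)$. This determines $\nu(G)$, and (11) gives the last column. The actual cut-off is of order $e^{1/\lambda}$. Keeping it finite changes these quantities by exponentially small amounts and leaves the signs intact.

**Momentum-dependent hopping and finite $q$.** Consider a two-dimensional system with one smooth closed Fermi line and Fermi velocity $v_k\neq0$. In the wide-band limit $t_k$ and $v_k$ are evaluated on this line. The matrix $\Pi$ is then the Fermi-line average, denoted by a bar, of the constant-$p$ matrix at

$$
p_k=2t_k+v_k\cdot q .
$$

We assume $p_k$ is twice continuously differentiable. Let $p_0$ be its value of smallest modulus, so that $W_0^2=1+p_0^2$.

**Result 4 (weak coupling).** *Let $g_a<\min(0,g_b,\gamma_1)$. Scale $V_\parallel,V_\perp,J$ by a common factor $\lambda>0$, keeping $p_k/\Delta$ fixed. For sufficiently small $\lambda$ the state is stable. It has exactly one mode if*

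$$
\Lambda=\frac1\kappa+\gamma_a+(\gamma_1+\gamma_2)\,p_0^2\tag{22}
$$

*is positive, and none if $\Lambda$ is negative.*

**Proof.** We isolate a divergent term of rank one, as for weakly bound states in low dimensions [12]. Order the fields as $(h_a,h_b,j_a,j_b)$, with $h$ for the spin block and $j$ for the pair block. Put $\ell=\omega h_a-p_kh_b$ and $z=\omega^2-p_k^2$. By (15), the quadratic form of $\Pi$ is the average of

$$
f\,(j_a+\ell)^2+\big[L-(1-z)f\big](j_a^2+j_b^2)+h_a^2+\frac{(1-z)f-1}{z}\,\ell^2.\tag{23}
$$

For $0\le\omega<W_0$ we have $f\le\frac\pi2(1-z)^{-1/2}$. Also $f$ is analytic at $z=0$, with $f(0)=1$. So, apart from the first term and $L$, all coefficients in (23) are uniformly bounded.

Because the Fermi line is connected, either $p_0=0$ or $p_k$ has a fixed sign. Hence $|p_k-p_0|$ and $W_0-\omega$ are both at most

$$
(p_k^2-p_0^2+W_0^2-\omega^2)^{1/2}=(1-z)^{1/2}.
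$$

Replacing $\ell$ by $W_0h_a-p_0h_b$ in the first term therefore causes a bounded error. Using $L+1/\gamma_1=-\kappa$, we obtain

$$
\begin{gathered}
D=D_0+\bar f\,ee^T,\qquad D_0=U^{-1}+O(1),\\
e=(W_0,-p_0,1,0)^T,\qquad U=-{\rm diag}(\gamma_a,\gamma_b,1/\kappa,1/\kappa),
\end{gathered}
$$

uniformly in $\omega$ and $\lambda$.

The matrix $U$ is proportional to $\lambda$, and $-\kappa$ has the sign of $\gamma_1$. For small $\lambda$ it follows that $\nu(D_0)=\nu(u)$ and $e^TD_0^{-1}e=-\Lambda+O(\lambda^2)$, with $\Lambda\propto\lambda$. The positive term of rank one raises $\nu$ by one exactly when $1+\bar f\,e^TD_0^{-1}e<0$.

At $\omega=0$ we have $\bar f\le1$, so the state is stable by Result 1. As $\omega\uparrow W_0$, $\bar f$ diverges at least logarithmically, because $p_k^2-p_0^2$ vanishes at least quadratically at its minimum. Equation (7) now gives the claim. ∎

The spin components $(a,b)$ of this mode are proportional to $(W_0,-p_0)+O(\lambda)$. It is therefore a pole of $\ll S,S\gg$ for inter-layer pairing, and for intra-layer pairing whenever $p_0\ne0$. Its frequency satisfies $\bar f\simeq1/\Lambda$, so at weak coupling it lies close to the threshold.

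Under the assumptions of Result 4,

$$
1/\kappa+\gamma_a=\gamma_1^2/(\gamma_1-g_a)+\gamma_a-\gamma_1>0 .
$$

The mode therefore always exists if $V_\parallel+V_\perp\ge2J$. Otherwise it exists for $\min_k|t_k+v_k\cdot q/2|<t_c$ and is absent above this value. In ordinary units,

$$
\frac{t_c^2}{\Delta^2}=\frac1{2J-V_\parallel-V_\perp}\times
\begin{cases}\dfrac{(V_\perp-J)^2}{V_\perp-V_\parallel-2J}&\text{intra-layer pairing},\\[3mm]
V_\parallel-V_\perp-\dfrac{(V_\perp-J)^2}{2J}&\text{inter-layer pairing}.\end{cases}\tag{24}
$$

Only ratios of the couplings enter. For example, $J=0$ and $V_\perp=V_\parallel/2<0$ give $t_c=\Delta/\sqrt3$. With pair ladders alone, (22) would reduce to $\Lambda=1/\kappa$, with no dependence on the hopping. The particle-hole ladders thus decide whether the mode exists, however weak the interaction. For a circular Fermi line and constant $t>t_c$, the mode is absent at $q=0$ and returns for $|q|>2(t-t_c)/v_F$.

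In summary, the undamped spin mode of a superconducting double layer can be absent, or can be one of as many as three. For constant hopping, equation (11) selects among these cases from equilibrium data, and (9) gives the full spin response. For momentum-dependent hopping or finite wave vector, (22) gives the explicit answer at weak coupling. At stronger coupling the count (7) still holds, but its $4\times4$ matrix must be evaluated by integration.
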